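\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\FF{\mathbb F}
\newcommand\cG{\mathcal G}
\newcommand\cT{\mathcal T}
\newcommand\hT{\widehat T}
\newcommand\SUM{\mathrm{SUM}}
\newcommand\RATIO{\mathrm{RATIO}}
\newcommand\eps{\epsilon}

\begin{document}

\title{A characterization of amenability\\ by the ratio ergodic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every countable non-amenable group has an ergodic infinite measure-preserving action, and a pair of integrable functions, for which the ratio ergodic theorem fails along every sequence of weights on the group. Together with a theorem of Danilenko this characterizes amenability. The proof rests on a localization theorem for the Gaussian branching random walk in an arbitrary external field.
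\end{abstract}

\tableofcontents

\section{Introduction}

Let a countable group $G$ act non-singularly on a standard $\sigma$-finite measure space $(X,\lambda)$, and write $\hT^gf(x)=f(g^{-1}x)\frac{dg\lambda}{d\lambda}(x)$ for the associated isometries of $L^1(X,\lambda)$. By a {\em weight} we mean a non-zero summable function $w:G\to[0,\infty)$. Finite sets are identified with their indicator functions. For $u,v\in L^1(X,\lambda)$ put
$$\SUM_w[u]:=\sum_{g\in G}w(g)\hT^gu,\qquad \RATIO_w[u,v]:=\frac{\SUM_w[u]}{\SUM_w[v]}.$$
A ratio ergodic theorem asserts that these ratios converge along a suitable sequence of weights. It is the way to describe the distribution of orbits when there is no invariant probability measure. This paper determines the groups for which suitable weights can always be found.

\subsection{Ratio ergodic theorems for amenable groups}

For an ergodic action of $\ZZ$, the ratios along symmetric intervals converge almost everywhere to $\int u\,d\lambda/\int v\,d\lambda$. This goes back to Hopf \cite{Ho37} and Hurewicz \cite{Hu44}. Feldman \cite{Fe07} and Hochman \cite{Ho10} extended it to $\ZZ^d$, and Jarrett \cite{Ja19} to Heisenberg groups with Kor\'anyi balls.

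Hochman \cite{Ho13} then found that a sequence of sets which works for all actions is rare, and tied its existence to the Besicovitch covering property. For example, $\bigoplus_{i\ge1}\ZZ$ has no such sequence. In his counterexamples the action is built after the averaging sets have been chosen, and this order matters. Danilenko \cite[Theorem 0.4]{Da19} proved that for any non-singular action of any countable amenable group, and any countable family of integrable functions, there is a F\o lner sequence along which the ratios converge almost everywhere to the expected limit.

\subsection{Ratio ergodic theorems for non-amenable groups}

Bowen and Nevo \cite{BN14} raised the problem of finding a ratio ergodic theorem for general actions of non-amenable groups. They asked about word balls in free groups, and also about spheres, convolution powers and other groups. They proved convergence along horospheres, with a limit that may be non-constant even for ergodic actions.

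Convergence is known in many homogeneous examples. For a lattice in $SL_2(\RR)$ acting on the plane, Ledrappier \cite{Le99} showed that the ratios of continuous compactly supported functions along norm balls converge, although not to the ratio of their Lebesgue integrals. In the more general results of Gorodnik and Weiss \cite{GW07} the limit can also depend on the starting point; see \cite{GN14} for pointwise versions. In all these examples the averaging sets are chosen to suit the action.

Moreover, for probability-preserving actions of any countable group, the Ces\`aro averages of the convolution powers of a generating measure satisfy the pointwise ergodic theorem in $L^1$. This leads to the following question.

\begin{question}\label{q:main}
Given an ergodic non-singular action of a non-amenable group and $u,v\in L^1$, is there {\em some} sequence of weights, depending on all these data, along which a ratio ergodic theorem holds, possibly with a limit other than $\int u/\int v$?
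\end{question}

\subsection{An action with no ratio ergodic theorem}

The answer is negative for every non-amenable group.

\begin{theorem}\label{thm:main}
Let $G$ be a countable non-amenable group. There exist an essentially free, ergodic, measure-preserving action of $G$ on a non-atomic infinite measure space $(X,\lambda)$, and functions $u,v\in L^1(X,\lambda)$ with $v>0$ and $0\le u\le v$, such that for every sequence of weights $(w_n)$ the following hold.
\begin{enumerate}
\item For every $c\in\RR$, the set of $x$ such that $\RATIO_{w_n}[u,v](x)\to c$ is null.
\item If $w_n\le 1$ for all $n$, then $\RATIO_{w_n}[u,v](x)$ diverges for almost every $x$ such that $\SUM_{w_n}[v](x)\to\infty$.
\end{enumerate}
In particular, the ratios diverge almost everywhere along every increasing sequence of finite sets whose union is $G$.
\end{theorem}

The action and the functions are fixed before the weights. Part (1) excludes every invariant limit, including those of the kind found by Ledrappier. Part (2) excludes limits depending on the starting point. Some hypothesis is needed in (2), since a constant sequence of weights gives a constant sequence of ratios. The theorem applies to subsequences, so it rules out convergence in measure as well.

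\begin{cor}\label{cor:amenable}
For a countable group $G$ the following are equivalent.
\begin{itemize}
\item[(a)] $G$ is amenable.
\item[(b)] For every ergodic non-singular action and all $u,v\in L^1$ with $\int v\ne0$, there are finite sets $F_n\subset G$ such that $\RATIO_{F_n}[u,v]\to\int u/\int v$ almost everywhere.
\item[(c)] For every ergodic measure-preserving action on a $\sigma$-finite space and all $u,v\in L^1$ with $v>0$, there are weights $w_n$ such that $\RATIO_{w_n}[u,v]$ converges locally in measure to an invariant function.
\end{itemize}
\end{cor}

The implication (a)$\Rightarrow$(b) is Danilenko's, and the converse is what is new here.

For the free group $\FF$ of rank $r\ge2$ the obstruction occurs in a natural family of actions, and we can locate where it begins. Let $(X_t,\lambda)$, $t>0$, be the product of a Bernoulli shift with the non-singular Gaussian action on the Cayley tree studied by Arano, Isono and Marrakchi \cite{AIM21}; the definition is recalled in \S\ref{sec:gauss}. Here $\lambda$ is a probability measure. Put $t_c:=\sqrt{2\log(2r-1)}$. By \cite{AIM21} the action is ergodic of type $\mathrm{III}_1$ for $t<2t_c$ and dissipative for $t>2t_c$. The ratio ergodic theorem breaks down in the middle of the ergodic range.

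\begin{theorem}\label{thm:free}
\begin{enumerate}
\item If $t<t_c$, then for all $u,v\in L^1(X_t)$ with $\int v\neq0$, the ratios along word balls converge in measure to $\int u/\int v$.
\item If $t>t_c$, then both conclusions of Theorem \ref{thm:main} hold on $X_t$, with $v=1$ and a function $0\le u\le1$.
\end{enumerate}
\end{theorem}

By Fubini's theorem, these negative results also cover random weights that are independent of the point $x$. The horospherical sums of \cite{BN14} are of this form. Hence the horospherical relation over $X_t$ is not ergodic when $t>t_c$, and no other choice of boundary can produce a constant limit.

The mechanism is {\em freezing}. The logarithm of the Radon--Nikodym cocycle of $X_t$ is a branching random walk, a fact already used in \cite{AIM21}. Derrida and Spohn \cite{DS88} discovered that at low temperature the Gibbs measure on a generation of such a walk concentrates on a few vertices; precise limit theorems are in \cite{BRV12, Ma17}. Those results give all vertices of a generation the same weight. We need the conclusion for arbitrary weights, which might be designed to even out the disorder, and we prove it with a bound that does not depend on the weights (Theorem \ref{thm:local}). Every ratio is then essentially an average of boundedly many values, and so it keeps fluctuating.

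\subsection{Organization of the paper}

Section \ref{sec:tree} contains the localization theorem on trees. In \S\ref{sec:free} we apply it to the free group and prove Theorem \ref{thm:free}. In \S\ref{sec:general} we pass to an invariant measure and to arbitrary non-amenable groups, prove Theorem \ref{thm:main} and Corollary \ref{cor:amenable}, and list some cases left open. Apart from classical inequalities, we rely on two published results: the ergodicity theorem of \cite{AIM21} and the theorem of Gaboriau and Lyons \cite{GL09}. Each is stated before it is used.

\section{A localization theorem for weighted sums on trees}\label{sec:tree}

Fix an integer $b\ge2$ and real numbers $\alpha,\beta$ with
$$\sqrt{2\log b}<\alpha\le\beta.$$
Let $\cT$ be a tree with root $o$ and all degrees at most $b+1$. We count a vertex among its own ancestors and descendants. We write $\cT_y$ for the set of descendants of $y$, and $y\wedge z$ for the last common ancestor of $y$ and $z$. The edges carry independent standard Gaussian variables, denoted collectively by $\omega$. Let $S_y$ be their sum along the path $[o,y]$.

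\begin{defn}
A $C^1$ function $\phi:\RR\to(0,\infty)$ is {\em admissible} if it is convex and log-concave, and $\alpha\phi\le\phi'\le\beta\phi$. A {\em field} is a non-random family $(\phi_y)_{y\in\cT}$ of functions, each admissible or identically zero, such that $Z:=\sum_y\phi_y(S_y)$ lies in $(0,\infty)$ almost surely. Its {\em Gibbs measure} is the random probability measure $q(y):=\phi_y(S_y)/Z$ on $\cT$.
\end{defn}

Translates and positive multiples of admissible functions are admissible. The basic example is $\phi_y(s)=w(y)e^{\beta s}$. The extra generality is what will give measure-preserving actions. All constants in this section depend only on $\eps,b,\alpha,\beta$, and never on the tree or the field.

\begin{theorem}[Uniform localization]\label{thm:local}
For every $\eps>0$ there is $N$ such that for every field
$$\EE\Big[\max_{|U|\le N}q(U)\Big]\ge1-\eps.$$
In particular, $\PP(\max_yq(y)<\eta)\to0$ as $\eta\to0$, uniformly over all fields.
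\end{theorem}

The second assertion follows from the first, since Markov's inequality gives $\PP(\max_yq(y)<\frac1{2N})\le2\eps$. If we restrict a field to larger and larger balls about $o$, the Gibbs measures converge to $q$ in $\ell^1$ almost surely. So we may assume in the proof that $\cT$ is finite.

Given $\sigma\in(0,1)$, call a vertex $y$ and its subtree $\cT_y$ {\em light} if $q(\cT_y)\le\sigma$, and {\em heavy} otherwise. The proof has two ingredients. The first says that the mass of a light subtree sits in a set of bounded diameter.

\begin{theorem}[Light subtrees]\label{thm:light}
For every $\eps>0$ there are $\sigma\in(0,1)$ and $L\geq 1$ with the following property. For every field there is a random set $R\subset\cT$ with $\EE[q(R)]\ge1-\eps$, such that any two vertices of $R$ lying in a common light subtree are at distance less than $2L$.
\end{theorem}

The second says that mass does not leak away from a long path in many small portions.

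\begin{theorem}[Exits from a sampled path]\label{thm:exit}
For every $\eps>0$ there is $\sigma'>0$ such that for every field, if $V_1,V_2$ are sampled independently from $q$, then
$$\PP\Big(q\{y:\ y\wedge V_1=V_2\wedge V_1\}\le\sigma'\Big)\le\eps.$$
\end{theorem}

\subsection{Conditioning on a sampled path}\label{sec:cond}

We begin with a well-known consequence of Pr\'ekopa's theorem \cite{Pr73} that marginals of log-concave functions are log-concave.

\begin{lem}\label{lem:prekopa}
Let $\Phi:\RR^n\to(0,\infty)$ be log-concave. Let $x$ be a random vector with density proportional to $e^{-|x|^2/2}\Phi(x)$, and let $m$ be its mean. Then for every $h\in\RR^n\setminus\{0\}$ and $a>0$,
\begin{align}
\EE\big[\Phi(x+h)/\Phi(x)\big]&\le e^{\langle h,m\rangle},\label{eq:shift}\\
\PP\big(\langle h,x-m\rangle\ge a\big)&\le e^{-a^2/(2|h|^2)}.\label{eq:conc}
\end{align}
\end{lem}

\begin{proof}
The left side $H(h)$ of \eqref{eq:shift} is a constant multiple of $\int e^{-|x|^2/2}\Phi(x+h)\,dx$, so it is log-concave in $h$. A change of variables gives $H(h)=e^{-|h|^2/2}\,\EE[e^{\langle h,x\rangle}]$. Hence $H(0)=1$ and $\nabla H(0)=m$, and concavity of $\log H$ gives \eqref{eq:shift}. Equivalently, $\EE[e^{\langle h,x-m\rangle}]\le e^{|h|^2/2}$ for all $h$, and \eqref{eq:conc} is Chernoff's bound.
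\end{proof}

We apply this after conditioning on sampled vertices, in the spirit of the spinal decomposition of a branching random walk \cite{Ly97}. Let $d\in\{1,2\}$. Given $\omega$, sample $V_1,\dots,V_d$ independently from $q$. We remove the denominators by the standard device of an auxiliary variable $\tau>0$, chosen so that $\tau Z$ has the Gamma distribution of shape $d$ and is independent of $(\omega,V_1,\dots,V_d)$. With respect to the product of Gaussian, counting and Lebesgue measure, the joint density of $(\omega,V_1,\dots,V_d,\tau)$ is
\begin{equation}\label{eq:joint}
\tau^{d-1}e^{-\tau Z}\prod_{l=1}^d\phi_{V_l}(S_{V_l}).
\end{equation}

Let $o=y_0,y_1,\dots,y_n=V_1$ be the path to $V_1$, and let $x=(x_1,\dots,x_n)$ be the variables on its edges. Put $s_j:=x_1+\dots+x_j=S_{y_j}$. For a vertex $y$, define $j(y)$ by $y\wedge V_1=y_{j(y)}$, and let
$$p_j:=q\{y:\ j(y)=j\}\qquad(0\le j\le n).$$
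Let $\cG$ be the $\sigma$-algebra generated by $V_1,\dots,V_d,\tau$ and the variables on the edges outside $[o,V_1]$.

For every $y$, the difference $S_y-s_{j(y)}$ is $\cG$-measurable. Therefore $\phi_{V_l}(S_{V_l})=\chi_l(s_{j(V_l)})$ and $Zp_j=Z_j(s_j)$, where $\chi_l$ and $Z_j$ are $\cG$-measurable functions on $\RR$. Each $\chi_l$ is admissible, and each $Z_j$ is a finite (possibly empty) sum of admissible functions. In particular $Z_j$ is convex and non-decreasing, and $Z_j(s+a)\le e^{\beta a}Z_j(s)$ for $a\geq0$. By \eqref{eq:joint}, the conditional law of $x$ given $\cG$ is of the form considered in Lemma \ref{lem:prekopa}, with the log-concave function
\begin{equation}\label{eq:Phi}
\Phi(x)=\prod_{l=1}^d\chi_l(s_{j(V_l)})\cdot\exp\Big(-\tau\sum_{j=0}^nZ_j(s_j)\Big).
\end{equation}
Put $m:=\EE[x\,|\,\cG]$. For $h\in\RR^n$ write $h(j):=h_1+\dots+h_j$. This is the amount by which $s_j$ changes when $h$ is added to $x$.

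\begin{lem}\label{lem:neg}
If $h(j)\ge0$ for all $j$ and $h(j(V_l))=0$ for $1\le l\le d$, then $\langle h,m\rangle\le0$.
\end{lem}

\begin{proof}
By \eqref{eq:Phi} we have $\Phi(x-h)\ge\Phi(x)$ for all $x$. So \eqref{eq:shift} gives $1\le e^{-\langle h,m\rangle}$.
\end{proof}

The next lemma says that if the conditional mean in some direction falls short of $\alpha$, then the vertices raised in that direction must carry a definite amount of mass.

\begin{lem}\label{lem:mass}
For all $\delta,\eps>0$ there is $\sigma\in(0,1)$, depending only on $\delta,\eps,\beta$, with the following property. Let $A\in\cG$, and let $h$ be a $\cG$-measurable vector such that on $A$
$$0\le h(j)\le1\ \text{ for all }j,\qquad h(j(V_d))=1,\qquad\langle h,m\rangle\le\alpha-\delta.$$
Then $\PP\big(A\cap\{\sum_{j:\,h(j)>0}p_j\le\sigma\}\big)\le\eps$.
\end{lem}

\begin{proof}
Let $Q:=\tau Z\sum_{j:\,h(j)>0}p_j$ and let $a>0$. On $A$, formula \eqref{eq:Phi} gives
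$$\Phi(x+ah)/\Phi(x)\ge\exp(\alpha a-e^{\beta a}Q).$$
So by \eqref{eq:shift}, on $A$ we have
$$\PP(Q\le e^{-\beta a}\,|\,\cG)\le e^{1-\alpha a}\,e^{a(\alpha-\delta)}=e^{1-\delta a}.$$
Since $\EE[\tau Z]=d\le2$, the probability to be estimated is at most
$$e^{1-\delta a}+\PP(\tau Z>e^{-\beta a}/\sigma)\le e^{1-\delta a}+2\sigma e^{\beta a}.$$
Choose $a$ large and then $\sigma$ small.
\end{proof}

\subsection{Light subtrees}

\begin{proof}[Proof of Theorem \ref{thm:light}]
Fix $\theta$ with $\sqrt{2\log b}<\theta<\alpha$, and put $\delta:=(\alpha-\theta)/2$. A path is {\em downward} if it runs from a vertex to one of its descendants. A downward path of length $\ell$ is {\em steep} if the variables on its edges have sum greater than $\theta\ell$. Let $R$ be the set of vertices $y$ with the following two properties.
\begin{itemize}
\item[(R1)] Every downward path of length at least $L$ which ends at $y$, and whose second vertex is light, is steep.
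\item[(R2)] There is no steep downward path of length $\ell\ge L$ which shares no edge with $[o,y]$ and starts at an ancestor of $y$ within distance $\ell$ of $y$.
\end{itemize}
Suppose $y,y'\in R$ lie in a common light subtree. Let $z=y\wedge y'$, and assume without loss of generality that $\ell:=\mathrm{dist}(z,y)\ge\mathrm{dist}(z,y')$. If $\ell\ge L$, then the path from $z$ to $y$ is steep by (R1) for $y$, which contradicts (R2) for $y'$. Hence $\mathrm{dist}(y,y')<2L$.

It remains to bound $\EE[q(R)]=\PP(V_1\in R)$ from below. We use \S\ref{sec:cond} with $d=1$. Let $i$ be the largest index with $m_i\le\alpha-\delta$, or $i=0$ if there is none. When $i\ge1$, apply Lemma \ref{lem:mass} to the $i$-th coordinate vector, for which $\sum_{j:\,h(j)>0}p_j=q(\cT_{y_i})$. The root is always heavy. So we can fix $\sigma$ such that $y_i$ is heavy with probability at least $1-\eps/3$.

If $y_i$ is heavy, then every path occurring in (R1) for $V_1$ has length $\ell\le n-i$. For such $\ell$, the sum of the last $\ell$ coordinates of $x$ has conditional mean greater than $(\alpha-\delta)\ell=(\theta+\delta)\ell$. By \eqref{eq:conc},
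$$\PP(V_1\text{ fails (R1)})\le\frac\eps3+\sum_{\ell\ge L}e^{-\delta^2\ell/2}.$$

Now fix a vertex $y$, and let $E_y$ be the event that $y$ fails (R2). Counting paths gives
$$\PP(E_y)\le\sum_{\ell\ge L}(\ell+1)(b+1)b^{\ell-1}e^{-\theta^2\ell/2}=:\eps_L,$$
and $\eps_L\to0$ because $\theta^2>2\log b$. The event $E_y$ depends only on the variables outside $[o,y]$, and it is increasing in them. On the other hand, $q(y)$ is non-increasing in each of these variables. We condition on the variables in $[o,y]$ and apply Harris's correlation inequality \cite{Ha60}, obtaining $\EE[q(y)1_{E_y}]\le\eps_L\,\EE[q(y)]$. Summing over $y$ shows that $V_1$ fails (R2) with probability at most $\eps_L$. It suffices to take $L$ large.
\end{proof}

\subsection{Deducing localization}

\begin{proof}[Proof of Theorem \ref{thm:local} assuming Theorem \ref{thm:exit}]
Take $\sigma$, $L$ and $R$ from Theorem \ref{thm:light}. Take $\sigma'$ from Theorem \ref{thm:exit}, applied with $\eps\sigma$ in place of $\eps$. The heavy vertices form a subtree $H$ containing the root. It has at most $1/\sigma$ leaves, and hence at most $1/\sigma$ vertices with two or more heavy children.

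For $z\in H$, let $C_z$ consist of $z$ together with the subtrees of its light children. These sets partition $\cT$. By Theorem \ref{thm:light}, each of them contains at most $N_0:=1+(b+1)^{2L+2}$ vertices of $R$.

Let $H_0$ be the set of $z\in H$ which have exactly one heavy child $z'$ and satisfy $q(C_z)\le\sigma'$. Then $|H\setminus H_0|\le2/\sigma+1/\sigma'$. If $z\in H_0$, $V_1\in\cT_{z'}$ and $V_2\in C_z$, then
$$\{y:\ y\wedge V_1=V_2\wedge V_1\}=C_z,$$
so the event in Theorem \ref{thm:exit} occurs. These cases are disjoint for different $z$, and $q(\cT_{z'})>\sigma$. Therefore
$$\sigma\,\EE\Big[\sum_{z\in H_0}q(C_z)\Big]\le\eps\sigma.$$
The set $U:=R\cap\bigcup_{z\in H\setminus H_0}C_z$ thus has at most $N_0(2/\sigma+1/\sigma')$ elements, and $\EE[q(U)]\ge1-2\eps$.
\end{proof}

\subsection{Exits from a sampled path}

\begin{proof}[Proof of Theorem \ref{thm:exit}]
We use \S\ref{sec:cond} with $d=2$, and put $J:=j(V_2)$. We must bound $\PP(p_J\le\sigma')$.

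Call a pair of integers $(j,k)$ {\em allowed} if $k\ge1$ and $k\le j\le n-k$. For such a pair let $h^{j,k}\in\RR^n$ be the vector determined by
$$h^{j,k}(l)=\max\big(0,\,1-|l-j|/k\big)\qquad(0\le l\le n).$$
Then $|h^{j,k}|^2=2/k$ and $h^{j,k}(n)=0$. An allowed pair is a {\em peak} if
$$\langle h^{j,k},x\rangle=\frac{2s_j-s_{j-k}-s_{j+k}}k>\frac\alpha4.$$
Given $\sigma$ and an integer $L\geq1$, call an index $j\in\{0,\dots,n\}$ {\em good} if it has the following two properties.
\begin{itemize}
\item[(G1)] Every allowed pair $(j,k)$ with $k\ge L$ and $\sum_{|l-j|<k}p_l\le\sigma$ is a peak.
\item[(G2)] No allowed pair of the form $(j\pm k,k)$ with $k\ge L$ is a peak.
\end{itemize}
Whether a given index is good depends only on $\omega$ and $V_1$.

We first show that $J$ is likely to be good. The vectors $h^{J\pm k,k}$ satisfy the hypothesis of Lemma \ref{lem:neg}. So by \eqref{eq:conc}, an allowed pair $(J\pm k,k)$ is a peak with conditional probability at most $e^{-\alpha^2k/64}$.

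For (G1), let $k^*$ be the least $k$ such that $(J,k)$ is allowed and $\langle h^{J,k},m\rangle\le\alpha/2$. Put $k^*=\infty$ if there is none. By Lemma \ref{lem:mass} with $\delta=\alpha/2$, we can fix $\sigma$ such that, outside an event of probability $\eps/3$, either $k^*=\infty$ or $\sum_{|l-J|<k^*}p_l>\sigma$. Outside that event, every $k$ occurring in (G1) for $J$ is less than $k^*$. For $k<k^*$, an allowed pair $(J,k)$ fails to be a peak with conditional probability at most $e^{-\alpha^2k/64}$, again by \eqref{eq:conc}. Altogether, for a suitable $L$,
$$\PP(J\text{ is not good})\le\frac\eps3+3\sum_{k\ge L}e^{-\alpha^2k/64}\le\frac{2\eps}3.$$

Next we show that there are always few good indices. Let $j<j'<j''$ be good, and suppose that $k:=\min(j'-j,\,j''-j')\ge L$. The pair $(j',k)$ is allowed, and it is not a peak, by (G2) for $j$ or for $j''$. By (G1) for $j'$,
$$\sum_{j<l<j''}p_l\ \ge\sum_{|l-j'|<k}p_l>\sigma.$$
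Since $\sum_l p_l=1$, a set of good indices at mutual distances at least $L$ has at most $2/\sigma+2$ elements. Hence there are at most $L(2/\sigma+2)$ good indices.

Given $\omega$ and $V_1$, the index $J$ has law $(p_j)$. Therefore
$$\PP(p_J\le\sigma')\le\frac{2\eps}3+\sigma'L(2/\sigma+2),$$
which is at most $\eps$ when $\sigma'$ is small.
\end{proof}

\subsection{Independent labels}

The following lemma turns localization into divergence.

\begin{lem}\label{lem:labels}
Let $q_1,q_2,\dots$ be random probability measures on a countable set $I$, such that
$$\lim_{\eta\to0}\ \sup_n\PP\big(\max_iq_n(i)<\eta\big)=0.$$
Let $(\xi_i)_{i\in I}$ be independent uniform variables in $[0,1]$, independent of the sequence $(q_n)$. Put $\rho_n:=\sum_iq_n(i)\xi_i$. Then the following events have probability zero:
\begin{enumerate}
\item $\rho_n\to c$, for any fixed $c\in\RR$;
\item $\rho_n$ converges, and $q_n(i)\to0$ for every $i\in I$.
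\end{enumerate}
\end{lem}

\begin{proof}
Let $E$ be one of these events, let $\rho=\lim\rho_n$ on $E$, and fix $\eps,\eta>0$. There are a finite set $K\subset I$ and a random variable $\rho'$, depending only on $(q_n)$ and $(\xi_i)_{i\in K}$, such that $\PP(E\cap\{|\rho-\rho'|\ge\eps\})\le\eps$. In case (1) we take $K=\emptyset$ and $\rho'=c$.

Let $E_n$ be the event that $q_n(i)\ge\eta$ for some $i\notin K$. Condition on $(q_n)$, select such an $i$, and condition further on all labels except $\xi_i$. This gives
$$\PP\big(E_n\cap\{|\rho_n-\rho'|<2\eps\}\big)\le4\eps/\eta.$$
On $E$, for all large $n$, we have $|\rho_n-\rho|<\eps$ and $q_n(i)<\eta$ for all $i\in K$. Letting $n\to\infty$ we obtain
$$\PP(E)\le\eps+4\eps/\eta+\sup_n\PP\big(\max_iq_n(i)<\eta\big).$$
Now let $\eps\to0$ and then $\eta\to0$.
\end{proof}

\section{A phase transition for actions of the free group}\label{sec:free}

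Let $\FF$ be the free group of rank $r\ge2$, with word length $|\cdot|$. Let $\cT$ be its Cayley tree, rooted at the identity $e$. Thus $b=2r-1$ and $t_c=\sqrt{2\log b}$.

\subsection{Gaussian actions}\label{sec:gauss}

Let $\Omega$ be the space of real functions on the oriented edges of $\cT$ which change sign when an edge is reversed. Let $\gamma$ be the probability measure on $\Omega$ under which the values on the edges pointing away from $e$ are independent standard Gaussians. For $g\in\FF$, let $c_g\in\Omega$ equal $1$ on the edges of the path from $e$ to $g$, equal $-1$ on their reversals, and vanish elsewhere. For $t>0$ the formula
$$(g\omega)(\mathsf a):=\omega(g^{-1}\mathsf a)+t\,c_g(\mathsf a)\qquad(\mathsf a\text{ an oriented edge})$$
defines a non-singular action of $\FF$ on $(\Omega,\gamma)$, with
$$D_g(\omega):=\frac{dg\gamma}{d\gamma}(\omega)=\exp\big(tS_g(\omega)-t^2|g|/2\big).$$
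Its Maharam extension is the action on $\Omega\times\RR$ given by
$$g^{-1}(\omega,s)=\big(g^{-1}\omega,\ s+\log D_g(\omega)\big).$$
It preserves the infinite measure $d\gamma(\omega)\,e^{-s}ds$. We use the following result, which is Theorem A of \cite{AIM21} together with the remark on stable type that follows it.

\begin{theorem}[Arano--Isono--Marrakchi]\label{thm:AIM}
If $0<t<2t_c$, then the product of the Maharam extension with any ergodic probability-preserving action of $\FF$ is ergodic.
\end{theorem}

Let $\FF$ act on $[0,1]^\FF$, with the product of Lebesgue measures, by $(g\xi)_h=\xi_{g^{-1}h}$. Note that $(g^{-1}\xi)_e=\xi_g$. The space $(X_t,\lambda)$ of Theorem \ref{thm:free} is $\Omega\times[0,1]^\FF$, with the product measure and the diagonal action.

\subsection{Divergence above the critical value}

\begin{proof}[Proof of Theorem \ref{thm:free}(2)]
Let $v=1$ and $u(\omega,\xi)=\xi_e$. For a weight $w$, the functions
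$$\phi_g(a):=w(g)\exp(ta-t^2|g|/2)$$
form a field with $\alpha=\beta=t>t_c$. Indeed $Z=\SUM_w[1]$ is positive and integrable. If $q$ is the Gibbs measure of this field, then
$$\RATIO_w[u,1]=\sum_gq(g)\xi_g.$$
Given weights $w_n$, the corresponding measures $q_n$ satisfy the hypothesis of Lemma \ref{lem:labels}, by Theorem \ref{thm:local}. If $w_n\le1$, then $q_n(g)\le D_g/\SUM_{w_n}[1]$, which tends to $0$ wherever $\SUM_{w_n}[1]\to\infty$. Both conclusions now follow from Lemma \ref{lem:labels}.
\end{proof}

\subsection{Convergence below the critical value}

This part uses the classical moment method for multiplicative cascades \cite{KP76}.

\begin{proof}[Proof of Theorem \ref{thm:free}(1)]
Let $N_n=(b+1)b^{n-1}$ be the size of the sphere of radius $n\geq1$. Put $A_n:=N_n^{-1}\sum_{|g|=n}\hT^g$ and $W_n:=A_n1$. Choose $p\in(1,2]$ with $pt^2<2\log b$.

Let $f$ be a bounded function on $X_t$ which depends only on the edges and vertices in the ball of radius $k\ge1$ about $e$. For $n>k$ we can write
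$$A_nf=\frac1{N_{n-k}}\sum_{|h|=n-k}D_hY_h,\qquad Y_h(x):=b^{-k}\sum_{g\in\cT_h,\ |g|=n}\frac{D_g(x)}{D_h(x)}f(g^{-1}x).$$
The variable $Y_h$ depends only on the edges and vertices in $\cT_h$. So the $Y_h$ are independent of each other and of the $D_h$, $|h|=n-k$. They have mean $\int f\,d\lambda$, because $\int\hT^gf\,d\lambda=\int f\,d\lambda$, and their $L^p$-norms are bounded independently of $n$.

For independent centered variables $\eta_i$, the von Bahr--Esseen inequality \cite{vBE65} states that $\EE|\sum\eta_i|^p\le2\sum\EE|\eta_i|^p$. We apply it conditionally on the $D_h$ and use $\EE[D_h^p]=e^{p(p-1)t^2|h|/2}$. This gives
$$\EE\Big|A_nf-W_{n-k}\int f\,d\lambda\Big|^p\le C_f\big(b^{-1}e^{pt^2/2}\big)^{(p-1)(n-k)},$$
which decays exponentially in $n$.

Taking $f=1$ and $k=1$, we see that $W_n$ converges almost everywhere and in $L^p$ to a function $W$ of mean $1$. Changing finitely many edge variables multiplies the $W_n$ by factors bounded away from $0$ and $\infty$. So $\{W>0\}$ is a tail event, and $W>0$ almost everywhere.

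Thus $A_nf\to W\int f\,d\lambda$ in $L^1$ for $f$ as above. These functions are dense and the $A_n$ are contractions, so the same holds for all $f\in L^1$. It then holds for the normalized sums over balls, which are averages of the $A_j$ in which each fixed $j$ has weight tending to $0$. Dividing the limits for $u$ and $v$ finishes the proof.
\end{proof}

\section{Measure-preserving actions of non-amenable groups}\label{sec:general}

\subsection{Passing to an invariant measure}\label{sec:maharam}

From now on $\FF$ has rank $2$ and $t=\frac32t_c$. Define
$$\psi(s):=e^{5s/4}(1+e^s)^{-1/2}.$$
Then $\psi(s)\le e^s$ and $\int\psi(s)e^{-s}\,ds<\infty$. Moreover
$$\tfrac34\le(\log\psi)'\le\tfrac54,\qquad-\tfrac18\le(\log\psi)''\le0.$$
So $\psi$ is log-concave, and it is convex because $\psi''/\psi\ge\frac9{16}-\frac18>0$. It follows that for every weight $w$ on $\FF$ and every $s\in\RR$, the functions
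\begin{equation}\label{eq:field}
\phi_h(a):=w(h)\,\psi\big(s+ta-t^2|h|/2\big)\qquad(h\in\FF)
\end{equation}
form a field with $\alpha=\frac98t_c$ and $\beta=\frac{15}8t_c$. Here $Z$ is finite because $\EE[Z]\le e^s\sum_hw(h)$.

\subsection{Inducing from a free subrelation}

Let $G$ be a countable non-amenable group, and let $(B,\nu)$ be the Bernoulli shift $[0,1]^G$ with the product of Lebesgue measures.

\begin{theorem}[{Gaboriau--Lyons \cite[Theorem 1]{GL09}}]
There is an essentially free, ergodic, measure-preserving action of $\FF$ on $(B,\nu)$ almost all of whose orbits are contained in $G$-orbits.
\end{theorem}

After discarding a null set, we may define a cocycle $\kappa:\FF\times B\to G$ by $\kappa(h,\zeta)\zeta=h\zeta$. It is injective in $h$ for every $\zeta$. Consider the diagonal action of $\FF$ on
$$M:=B\times(\Omega\times\RR)\times[0,1]^\FF,$$
where the middle factor is the Maharam extension. It preserves an infinite non-atomic measure. It is ergodic by Theorem \ref{thm:AIM}, since $B\times[0,1]^\FF$ is ergodic. We write points of $M$ as $y=(\zeta,\omega,s,\xi)$.

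We now form the induced action. Let $G$ act on $G\times M$ by left multiplication in the first coordinate, and let $\FF$ act by
$$h(g,y)=\big(g\,\kappa(h,\zeta)^{-1},\,hy\big).$$
These actions commute, and they preserve the product of counting measure with the measure on $M$. The points of an $\FF$-orbit have distinct first coordinates. Enumerate $G$, starting with the identity, and select in each $\FF$-orbit the point whose first coordinate comes earliest. This gives a measurable fundamental domain, which contains $\{e\}\times M$.

Let $(X,\lambda)$ be the quotient of $G\times M$ by $\FF$, with the measure of this fundamental domain. Then $G$ acts on $X$ preserving $\lambda$. We regard $M$ as a subset of $X$. Its $G$-translates cover $X$, and for $y\in M$ and $g\in G$,
\begin{equation}\label{eq:return}
gy\in M\iff g=\kappa(h,\zeta)\text{ for some }h\in\FF,\qquad\text{and then }gy=hy.
\end{equation}
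Since the action of $\FF$ on $M$ is free and ergodic, so is the action of $G$ on $X$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define $v_0(y):=\psi(s)$ and $u_0(y):=\xi_e\psi(s)$ on $M$, and extend both by zero to $X$. These functions are integrable. Fix a strictly positive probability vector $\pi$ on $G$, and put
$$u:=\SUM_\pi[u_0],\qquad v:=\SUM_\pi[v_0].$$
Then $u,v\in L^1$, $0\le u\le v$ and $v>0$.

It suffices to verify (1) and (2) on each translate $kM$, $k\in G$. Given weights $w_n$ on $G$, define weights on $\FF$ by
$$w_n^\zeta(h):=(w_n*\pi)\big(k\,\kappa(h^{-1},\zeta)^{-1}\big).$$
They are positive and summable, and they are bounded by $1$ if the $w_n$ are. We have $\SUM_{w_n}[v]=\SUM_{w_n*\pi}[v_0]$, and likewise for $u$. So by \eqref{eq:return}, for $y\in M$,
\begin{align*}
\SUM_{w_n}[v](ky)&=\sum_{h\in\FF}w_n^\zeta(h)\,\psi\big(s+tS_h(\omega)-t^2|h|/2\big),\\
\SUM_{w_n}[u](ky)&=\sum_{h\in\FF}w_n^\zeta(h)\,\psi\big(s+tS_h(\omega)-t^2|h|/2\big)\,\xi_h.
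\end{align*}
Fix $\zeta$ and $s$. Then $\RATIO_{w_n}[u,v](ky)=\sum_hq_n(h)\xi_h$, where $q_n$ is the Gibbs measure of the field \eqref{eq:field} with weight $w_n^\zeta$. By Theorem \ref{thm:local}, the sequence $(q_n)$ satisfies the hypothesis of Lemma \ref{lem:labels}. If $w_n\le1$, then $q_n(h)\to0$ for every $h$ wherever $\SUM_{w_n}[v](ky)\to\infty$. Lemma \ref{lem:labels} therefore gives (1) and (2) for almost every $(\omega,\xi)$, and Fubini's theorem gives them on $kM$.

Finally, an ergodic action on a non-atomic space is conservative, so $\sum_{g\in G}\hT^gv=\infty$ almost everywhere. Thus (2) applies almost everywhere to every increasing exhaustion of $G$ by finite sets.
\end{proof}

\subsection{The characterization of amenability}

\begin{proof}[Proof of Corollary \ref{cor:amenable}]
Clearly (b) implies (c). If $G$ is not amenable, then (c) fails for the action and functions of Theorem \ref{thm:main}. Indeed, invariant functions are constant, and local convergence in measure implies almost everywhere convergence along a subsequence.

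That (a) implies (b) follows from \cite[Theorem 0.4]{Da19}. We include a short proof for completeness. After passing to an equivalent measure and rescaling $u$ and $v$, we may assume that $\lambda(X)=1$. Put $f_1=u-\int u$ and $f_2=v-\int v$. By ergodicity and the Hahn--Banach theorem, the functions $f-\hT^gf$ span a dense subspace of the mean-zero functions in $L^1$. So for each $n$ there is a right F\o lner set $F$ with
$$\|\SUM_F[f_1]\|_1+\|\SUM_F[f_2]\|_1\le2^{-n}|F|.$$
Let $\rho:=|\RATIO_F[f_1,1]|+|\RATIO_F[f_2,1]|$. Then
$$\sum_{g\in F}\int\rho(gx)\,d\lambda(x)=\int\rho\cdot\SUM_F[1]\,d\lambda\le2^{-n}|F|.$$
Choose $g\in F$ with $\int\rho(gx)\,d\lambda(x)\le2^{-n}$, and put $F_n:=g^{-1}F$. Since $\RATIO_{F_n}[f,1](x)=\RATIO_F[f,1](gx)$ for every $f$, we conclude that $\RATIO_{F_n}[f_i,1]\to0$ almost everywhere for $i=1,2$. This proves (b).
\end{proof}

\subsection{Some remaining questions}

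The functions in Theorem \ref{thm:free}(2) are bounded, but those in Theorem \ref{thm:main} are not, and our argument uses this.

\begin{question}
Does every non-amenable group have an ergodic measure-preserving action, and sets $A,A'$ of finite positive measure, such that $\RATIO_{w_n}[1_A,1_{A'}]$ does not converge to $\lambda(A)/\lambda(A')$ for any sequence of weights?
\end{question}

Theorem \ref{thm:free} also leaves two points open.

\begin{question}
For $t<t_c$, do the ratios along balls on $X_t$ converge almost everywhere for all integrable functions? What happens at $t=t_c$?
\end{question}

\end{document}
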